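\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Lipschitz Regularity for Mixed PIDEs in One Step]{A One-Step Proof of Lipschitz Regularity for Mixed Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
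We give a short proof of the H\"older and Lipschitz estimates of Barles, Chasseigne, Ciomaga and Imbert for viscosity solutions of mixed integro-differential equations. The Ishii--Lions method is applied \emph{only once}, with an explicit modulus that behaves like a power near the origin and like a logarithm further out. No preliminary H\"older estimate is needed, and one computation covers all orders of the nonlocal diffusion. We also reach the endpoint H\"older exponent for orders below one. An example shows that a condition used in the original proof, but absent from its statement, cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

An integro-differential equation may be degenerate in its local part and in its nonlocal part, and still regularize because the two parts act in complementary directions. The model is
\begin{equation}\label{toy}
-\Delta_{x_1}u+(-\Delta_{x_2})^{\beta/2}u=f(x),\qquad x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}=\R^d .
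\end{equation}
Barles, Chasseigne, Ciomaga and Imbert \cite{BCCI} proved H\"older and Lipschitz estimates for a large class of such \emph{mixed} equations. Their proof runs the Ishii--Lions method three times: for a small H\"older exponent, for all H\"older exponents, and for the Lipschitz bound. The purpose of this note is to obtain their theorem in a single pass.

\subsection{Main results}

We consider periodic viscosity solutions of
\begin{equation}\label{eq}
F_0(u,Du,D^2u,\cL_0u)+\sum_{i=1,2}F_i(x_i,D_{x_i}u,D^2_{x_ix_i}u,\cL_iu)=f(x)\quad\text{in }\R^d,
\end{equation}
where $\cL_0$ is a L\'evy operator on $\R^d$ and $\cL_i$ is a nonlocal operator in the variable $x_i$. Suppose that $F_1$ is strictly elliptic at each point, either through its second order term or through a nonlocal term of order $\beta$, and that $F_2$ satisfies the usual conditions for uniqueness. Theorem~\ref{main} states that $u$ is Lipschitz continuous in $x_1$ if $\beta>1$, and H\"older continuous in $x_1$ if $\beta\le1$. Gradient terms of natural growth are allowed in the first case.

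This covers Theorems 2 and 3 of \cite{BCCI}, under the hypotheses with which their proof is carried out. These differ from the printed hypotheses in three places: the condition $2\theta+\beta>2$, the quantifiers in $(M2)$, and a numerical factor in $(H3)$. We go through them in Section~\ref{sec:disc}.

The idea is the following. At a maximum of $u(x)-u(y)-\varphi(|x-y|)$, set
\[
t=|x-y|,\qquad q=t\varphi'(t),\qquad \kappa=-t\varphi''(t)/\varphi'(t).
\]
The nonlocal diffusion gains a multiple of $\kappa^m q\,t^{-\beta}$, where $m$ is a fixed exponent. A gradient term of natural growth costs $(q/t)^\beta$. For $\beta>1$ we therefore need $\kappa^m\gg q^{\beta-1}$. With the usual choice $\varphi=L(t-\varrho t^{1+\alpha})$, the quantity $\kappa$ is comparable to a power of $t$ while $q\approx Lt$, and it takes a H\"older estimate to compare them. We choose $\varphi$ so that \emph{$\kappa$ is a power of $q$}. The comparison then holds by construction.

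Two smaller changes shorten the rest. The ellipticity cone always has radius comparable to $t$, so that one nonlocal estimate serves for both kinds of regularity. The matrix convolution lemmas of \cite{BCCI} are replaced by the Cauchy--Schwarz inequality. The only result we quote is the Jensen--Alexandrov lemma on semiconvex functions.

\subsection{Known results}

The method is due to Ishii and Lions \cite{IL}. Barles, Chasseigne and Imbert \cite{BCI} brought it to nonlocal equations. We keep their use of a cone around the direction $x-y$, and we follow \cite{BCCI} in treating $x_2$ by a uniqueness argument. The lemma in our Appendix is a variant of the nonlocal Jensen--Ishii lemmas of Jakobsen and Karlsen \cite{JK} and of Barles and Imbert \cite{BI}, proved along the lines of \cite{CIL}.

Among later works, Ciomaga, Ghilli and Topp \cite{CGT} obtain a Lipschitz bound directly for Bellman equations of order one, where the gradient enters with linear growth. Biswas and Topp \cite{BT} treat the fractional $p$-Laplacian by a bootstrap on the H\"older exponent. For coercive Hamiltonians, Ciomaga, L\^e, Ley and Topp \cite{CLLT} first prove a H\"older estimate and then apply the Ishii--Lions method. We know of no earlier proof of the theorem of \cite{BCCI} without a H\"older step.

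Our modulus has two sources. For local equations, it is classical to absorb gradient terms by letting $\varphi$ solve an ordinary differential equation; see Barles \cite{B} and Barles and Souganidis \cite{BS}. Kiselev, Nazarov and Volberg \cite{KNV} used rescalings of a slowly growing unbounded modulus to handle large solutions of a critical nonlocal equation.

The assumptions are listed in Section~\ref{sec:ass}. The theorem is stated and proved in Section~\ref{sec:reg}, and its hypotheses are discussed in Section~\ref{sec:disc}. Section~\ref{sec:est} contains the nonlocal estimates, and the Appendix contains the Jensen--Ishii lemma.

\section{Notations and Assumptions}\label{sec:ass}

We write $B_\delta$ for the closed ball of radius $\delta$ centered at $0$, and $B=B_1$. The space $\R^{d_i}$ is identified with a subspace of $\R^d$. For a symmetric matrix $X\in\Sy^d$ we put $X[\xi]=X\xi\cdot\xi$, and $X_1,X_2$ denote its diagonal blocks. Periodic means $\Z^d$-periodic. The labels of the assumptions are those of \cite{BCCI}.

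\subsection{Viscosity Solutions}

The three nonlocal operators have the form
\[
\cL[x,p,u]=\int\big(u(x+j(x,z))-u(x)-p\cdot j(x,z)\,1_B(z)\big)\,\mu_x(dz),
\]
and $\cL u(x)=\cL[x,Du(x),u]$. We write $\cL^A$ for the same integral restricted to $z\in A$. The operator is a \emph{general nonlocal operator} if $j(x,z)=z$, and a \emph{L\'evy--It\^o operator} if $\mu_x=\mu$ does not depend on $x$.

For $\cL_0$ we take $j(x,z)=z\in\R^d$ and a fixed measure with $\int\min(1,|z|^2)\,\mu(dz)<\infty$. For $\cL_i$, $i=1,2$, both $z$ and $j$ lie in $\R^{d_i}$, and $j$ and $\mu_x$ depend on $x$ only through $x_i$. The operator $\cL_2$ is of L\'evy--It\^o type, while $\cL_1$ may be of either type.

The functions $F_0,F_1,F_2$ are continuous and \emph{degenerate elliptic}, that is, nonincreasing in their last two arguments. For $l=(l_0,l_1,l_2)$ we set
\[
\bF(x,r,p,X,l)=F_0(r,p,X,l_0)+F_1(x_1,p_1,X_1,l_1)+F_2(x_2,p_2,X_2,l_2).
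\]

\begin{definition}
A bounded continuous function $u$ is a viscosity subsolution of \eqref{eq} if, whenever $\phi\in C^2(\R^d)$, $u-\phi$ has a global maximum at $x$ and $\delta\in(0,1)$,
\[
\bF(x,u(x),D\phi(x),D^2\phi(x),l)\le f(x),\qquad
l_i=\cL_i^{B_\delta}[x,D\phi(x),\phi]+\cL_i^{B_\delta^c}[x,D\phi(x),u].
\]
Supersolutions are defined with a minimum and the reverse inequality. A solution is both.
\end{definition}

\subsection{Ellipticity Growth Conditions}

We call a pair $(X,Y)$ of symmetric matrices \emph{$(\eps,Z)$-admissible} if
\[
-\frac{|\xi|^2+|\xi'|^2}{\eps}\le X[\xi]-Y[\xi']\le\frac{Z[\xi-\xi']}{\eps}\qquad\text{for all }\xi,\xi'.
\]
This is the usual block matrix inequality. It implies $-I/\eps\le X\le Y\le I/\eps$.

\begin{itemize}
\item[$(H0)$] There is $\tilde\gamma\in\R$ such that $F(r,p,X,l)-F(s,p,X,l)\ge\tilde\gamma(r-s)$ for $r\ge s$.
\item[$(H1)$] There are functions $\Lambda_1,\Lambda_2\ge0$ with $\Lambda_1+\Lambda_2\ge\Lambda_0>0$, and constants $k,C_1,C_2\ge0$ and $\tau,\theta,\tilde\theta\in(0,1]$, such that
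\begin{align*}
F(y,p,Y,l')-F(x,p,X,l)\le{}&\Lambda_1(x)\Big(l-l'+\frac{|x-y|^{2\theta}}{\eps}+|x-y|^\tau|p|^{k+\tau}+C_1|p|^k\Big)\\
+{}&\Lambda_2(x)\Big(\tr(X-Y)+\frac{|x-y|^{2\tilde\theta}}{\eps}+|x-y|^\tau|p|^{2+\tau}+C_2|p|^2\Big)
\end{align*}
whenever $l\le l'$ and $(X,Y)$ is $(\eps,I-\omega\,e\otimes e)$-admissible for some unit vector $e$ and some $\omega\in(1,2)$.
\item[$(H2)$] $F$ is Lipschitz continuous in $l$, uniformly in the other variables.
\item[$(H3)$] There is a modulus $\omega_F$ such that, whenever $(X,Y)$ is $(\eps/3,I)$-admissible,
\[
F\Big(y,\frac{x-y}\eps,Y,l\Big)-F\Big(x,\frac{x-y}\eps,X,l\Big)\le\omega_F\Big(\frac{|x-y|^2}\eps+|x-y|\Big).
\]
\end{itemize}

\subsection{L\'evy Measures for General Nonlocal Operators}

For a unit vector $e$, let
\[
\cC_{\eta,\delta}(e)=\{z\in B_\delta:\ |e\cdot z|\ge(1-\eta)|z|\}.
\]
The constants $\beta\in(0,2)$, $\gamma\in(0,1]$, $m\ge1$ and $C_\mu,\tilde C_\mu>0$ are fixed. In \cite{BCCI}, $m=(d_1+1)/2$. The following conditions are required for all $x,y$, all unit vectors $e$ and all $\eta,\delta\in(0,1]$.

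\begin{itemize}
\item[$(M1)$] $\int_B|z|^2\mu_x(dz)+\mu_x(B^c)\le\tilde C_\mu$.
\item[$(M2)$] $\int_{\cC_{\eta,\delta}(e)}|z|^2\mu_x(dz)\ge C_\mu\,\eta^{m-1}\delta^{2-\beta}$.
\item[$(M3)$] $\int_{B_\delta}|z|^2|\mu_x-\mu_y|(dz)\le C_\mu|x-y|^\gamma\delta^{2-\beta}$ and $\int_{B\setminus B_\delta}|z|\,|\mu_x-\mu_y|(dz)\le C_\mu|x-y|^\gamma\delta^{1-\beta}$, with $\delta^{1-\beta}$ replaced by $|\ln\delta|$ if $\beta=1$.
\end{itemize}

\subsection{L\'evy Measures for L\'evy--It\^o Operators}

Here $0<c_0\le C_0$ and, without loss of generality, $C_0\ge1$. Condition $(J3)$ of \cite{BCCI} will not be needed.

\begin{itemize}
\item[$(J1)$] $\int_B|j(x,z)|^2\mu(dz)+\mu(B^c)\le\tilde C_\mu$.
\item[$(J2)$] $(M2)$ holds when $\mu_x$ is the image of $\mu$ under $j(x,\cdot)$.
\item[$(J4)$] $c_0|z|\le|j(x,z)|\le C_0|z|$ for all $z$, and $|j(x,z)-j(y,z)|\le C_0|z||x-y|^\gamma$ for $z\in B$.
\item[$(J5)$] $|j(x,z)-j(y,z)|\le C_0|x-y|^\gamma$ for $z\notin B$.
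\end{itemize}
Conditions $(J1)$ and $(J4)$ give $\int_B|z|^2\mu(dz)\le\tilde C_\mu/c_0^2$.

\section{Lipschitz Continuity of Viscosity Solutions}\label{sec:reg}

\subsection{Partial Regularity Results}

\begin{theorem}[Partial regularity]\label{main}
Let $f$ be continuous and periodic. Assume the following.
\begin{itemize}
\item[--] $F_0$ satisfies $(H0)$.
\item[--] $\cL_1$ is either a general nonlocal operator satisfying $(M1)$--$(M3)$, or a L\'evy--It\^o operator satisfying $(J1)$, $(J2)$, $(J4)$ with $\gamma>1-\beta/2$.
\item[--] $F_1$ satisfies $(H1)$ with $2\theta+\beta>2$.
\item[--] $F_2$ satisfies $(H2)$ and $(H3)$, and $\cL_2$ satisfies $(J1)$, $(J4)$, $(J5)$ with exponent $1$ in place of $\gamma$.
\end{itemize}
Then every continuous periodic viscosity solution $u$ of \eqref{eq} satisfies
\[
|u(x_1,x_2)-u(y_1,x_2)|\le C|x_1-y_1|^\alpha\qquad\text{for all }x_1,y_1,x_2,
\]
\begin{itemize}
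\item[(a)] with $\alpha=1$, if $\beta>1$ and $k\le\beta$;
\item[(b)] with any $\alpha\in(0,1)$ such that $\alpha\le\frac{\beta-k}{1-k}$, if $k<\beta\le1$.
\end{itemize}
The constant $C$ depends only on $\alpha$, $\|u\|_\infty$, $\|f\|_\infty$, $\tilde\gamma$, and the constants in $(H1)$ and in the assumptions on $\cL_1$.
\end{theorem}

Fix $\alpha$ as in the theorem. Fix also $\nu\in(0,1]$, not larger than $2\tilde\theta$, $2\theta+\beta-2$ and $\gamma/2$. We require in addition $\nu\le\beta-1$ in case (a), and $\nu\le2\gamma+\beta-2$ if we are in the L\'evy--It\^o case. Put $\sigma=\nu/m\in(0,1]$.

For parameters $\rho\in(0,1]$ and $L\ge1$, define the modulus $\varphi$ by
\begin{equation}\label{phi}
\varphi(t)=\int_0^t q(s)\,\frac{ds}s,\qquad q(t)^{-\sigma}=(Lt^\alpha)^{-\sigma}+\rho^{-\sigma}.
\end{equation}
The function $q$ is increasing, and $0<q(t)<\min(Lt^\alpha,\rho)$. Differentiating gives $tq'/q=\alpha(1-(q/\rho)^\sigma)$, and hence
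\begin{equation}\label{kappa}
\varphi'=\frac qt,\qquad\varphi''=-\frac{\kappa q}{t^2},\qquad\text{where }\ \kappa=1-\alpha+\alpha\Big(\frac q\rho\Big)^\sigma\in(0,1).
\end{equation}
So $\varphi$ is increasing, concave and unbounded, and $\varphi(t)\le Lt^\alpha/\alpha$. The next lemma replaces the bootstrap.

\begin{lemma}[Choice of the modulus]\label{lem:mod}
For every $A\ge1$ there are $\rho$ and $L$, depending only on $A$, $\|u\|_\infty$ and the exponents above, with the following property. If $t>0$ and $\varphi(t)\le2\|u\|_\infty$, then $q=q(t)$ and $\kappa=\kappa(t)$ satisfy
\begin{equation}\label{key}
t\le q\le1\qquad\text{and}\qquad A\big(t^\nu+q+q^{k-1}t^{\beta-k}\big)\le\kappa^m.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\rho$ and let $L\to\infty$. Then $q$ increases to $\rho$, so $\varphi(t)\to\infty$ for each $t>0$. Therefore, uniformly on the set $\{\varphi\le2\|u\|_\infty\}$,
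\begin{equation}\label{small}
t\to0\qquad\text{and}\qquad(t^\alpha/q)^\sigma=L^{-\sigma}+(t^\alpha/\rho)^\sigma\to0.
\end{equation}
In particular $t\le t^\alpha\le q\le1$ on this set for large $L$.

In case (a), take $\rho^\nu=1/(3A)$. Since $t\le q\le1$ and $k\le\beta$, each of the three terms in \eqref{key} is at most $q^\nu$, while $\kappa^m=(q/\rho)^\nu=3Aq^\nu$.

In case (b), take $\rho=(1-\alpha)^m/(3A)$, so that $\kappa^m\ge3A\rho$. We have $q\le\rho$. By \eqref{small}, $t^\nu$ and $q^{k-1}t^{\beta-k}\le(t^\alpha/q)^{1-k}$ are also at most $\rho$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be given by Lemma~\ref{lem:mod}, for a constant $A$ to be fixed in Step 4. The letters $c,C$ denote positive constants that depend only on the quantities listed in the theorem, and not on $A,\rho,L$. It suffices to show that
\[
M:=\sup_{x_1,y_1,x_2}\big\{u(x_1,x_2)-u(y_1,x_2)-\varphi(|x_1-y_1|)\big\}\le0.
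\]
Suppose that $M>0$.

\medskip
STEP 1. \emph{Doubling the variables.} Since $u$ is periodic and $\varphi$ is unbounded, the function
\[
u(x)-u(y)-\varphi(|x_1-y_1|)-\frac{|x_2-y_2|^2}{2\eps}
\]
attains its maximum $M_\eps\ge M$ at some point $(\bar x,\bar y)$. Put $a=\bar x-\bar y$. The bounded quantity $M_\eps$ is monotone in $\eps$, and $M_{2\eps}\ge M_\eps+|a_2|^2/(4\eps)$. Hence $|a_2|^2/\eps\to0$ as $\eps\to0$.

Since $u(\bar x)-u(\bar y)\ge M$ and $u$ is uniformly continuous, $a_1\ne0$ for small $\eps$. Write $a_1=te$ with $t>0$ and $|e|=1$. Then $\varphi(t)\le2\|u\|_\infty$, so $q=q(t)$ and $\kappa=\kappa(t)$ satisfy \eqref{key}. Set $p=(qe/t,\ a_2/\eps)$ and
\begin{equation}\label{gh}
g(z)=u(\bar x+z)-u(\bar x)-p\cdot z,\qquad h(z)=u(\bar y+z)-u(\bar y)-p\cdot z.
\end{equation}
Maximality says that, for all $z,z'\in\R^d$,
\begin{equation}\label{max}
g(z)-h(z')\le R(z_1-z_1')+\frac{|z_2-z_2'|^2}{2\eps},\qquad R(z_1):=\varphi(|te+z_1|)-\varphi(t)-\frac qt\,e\cdot z_1.
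\end{equation}

\medskip
STEP 2. \emph{The viscosity inequalities.} Write $z_1^\perp=z_1-(e\cdot z_1)e$. By \eqref{max} and the Taylor bound \eqref{Rloc} below, $g(z)-h(z')\le\frac12Q[z-z']$ for $|z|,|z'|\le t/4$, where $Q$ is the first of the three forms
\begin{align*}
Q[z]&=\frac q{t^2}\Big(4|z_1^\perp|^2-\frac\kappa9(e\cdot z_1)^2\Big)+\frac1\eps|z_2|^2,\\
\hat Q[z]&=\frac q{t^2}\Big(12|z_1^\perp|^2-\frac\kappa{27}(e\cdot z_1)^2\Big)+\frac3\eps|z_2|^2,
\qquad P[z]=\frac{12q}{t^2}|z_1|^2+\frac3\eps|z_2|^2.
\end{align*}
The Cauchy--Schwarz inequality gives
\[
\tfrac13|\xi|^2-|\zeta|^2-|\zeta'|^2\le|\xi+\zeta+\zeta'|^2\le3\big(|\xi|^2+|\zeta|^2+|\zeta'|^2\big).
\]
Using the lower bound along $e$ and the upper bound in the other directions, we get $Q[\xi+\zeta+\zeta']\le\hat Q[\xi]+P[\zeta]+P[\zeta']$. Lemma~\ref{lem:JI} of the Appendix now provides $X,Y\in\Sy^d$ satisfying \eqref{mat} and \eqref{visc}.

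Taking $\xi=\xi'$ in \eqref{mat} gives $X\le Y$. Restricting \eqref{mat} to each factor shows that $(X_2,Y_2)$ is $(\eps/3,I)$-admissible, and that $(X_1,Y_1)$ is admissible as required in $(H1)$, with parameters $t^2/(12q)$ and $\omega=1+\kappa/324$. Taking $\xi=-\xi'=e$ gives
\begin{equation}\label{trace}
\tr(X_1-Y_1)\le(X_1-Y_1)[e]\le4\hat Q[e]\le-\frac{\kappa q}{7t^2}.
\end{equation}

By Proposition~\ref{prop:nl}, the numbers $l_i,l_i'$ in \eqref{visc} can be chosen so that
\begin{equation}\label{ls}
l_0=l_0',\qquad l_1-l_1'=q\,t^{-\beta}(-c\kappa^m+Ct^\nu)+2T,\qquad l_2-l_2'=C'\frac{|a_2|^2}\eps,
\end{equation}
where $T=2\tilde C_\mu\|u\|_\infty$ and $C'$ depends only on $\cL_2$. Let $E_i$ be the value of $F_i$ in the inequality at $\bar y$ minus its value in the inequality at $\bar x$. Then
\begin{equation}\label{sum}
E_0+E_1+E_2\ge-2\|f\|_\infty.
\end{equation}

\medskip
STEP 3. \emph{The terms $E_0$ and $E_2$.} Since $X\le Y$, $l_0=l_0'$ and $u(\bar x)>u(\bar y)$, ellipticity and $(H0)$ give $E_0\le2|\tilde\gamma|\|u\|_\infty$. By $(H2)$ and $(H3)$,
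\[
E_2\le\omega_F\Big(\frac{|a_2|^2}\eps+|a_2|\Big)+O\Big(\frac{|a_2|^2}\eps\Big)\le1
\]
for small $\eps$. Define $K$ by $\Lambda_0K=2\|f\|_\infty+2|\tilde\gamma|\|u\|_\infty+2$. Then \eqref{sum} yields $E_1>-\Lambda_0K$.

\medskip
STEP 4. \emph{The term $E_1$.} The two brackets in $(H1)$ are
\begin{align*}
\cE_1&=l_1-l_1'+12q\,t^{2\theta-2}+(q^\tau+C_1)(q/t)^k,\\
\cE_2&=\tr(X_1-Y_1)+12q\,t^{2\tilde\theta-2}+(q^\tau+C_2)(q/t)^2.
\end{align*}
As $t\le q\le1$, we have $q^\tau\le1$, and any constant is bounded by the same constant times $(q/t)^k$ or $(q/t)^2$. Thus \eqref{ls} and \eqref{trace} give
\begin{align*}
\cE_1+K&\le q\,t^{-\beta}\big(-c\kappa^m+C(t^\nu+q^{k-1}t^{\beta-k})\big),\\
\cE_2+K&\le q\,t^{-2}\big(-c\kappa^m+C(t^\nu+q)\big).
\end{align*}
Take $A=\max(1,C/c)$. By \eqref{key}, $\cE_1\le-K$ and $\cE_2\le-K$. In particular $l_1\le l_1'$, so $(H1)$ applies and
\[
E_1\le\Lambda_1(\bar x_1)\cE_1+\Lambda_2(\bar x_1)\cE_2\le-\Lambda_0K.
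\]
This contradicts Step 3.
\end{proof}

\subsection{Global Regularity}

Exchanging the roles of $x_1$ and $x_2$ gives the global result.

\begin{corollary}[Global regularity]\label{cor}
Let $f$ and $F_0$ be as in Theorem~\ref{main}. For $i=1,2$, let $\cL_i$ be a L\'evy--It\^o operator of order $\beta_i$ satisfying $(J1)$, $(J2)$, $(J4)$, $(J5)$ with $\gamma=1$. Let $F_i$ satisfy $(H1)$--$(H3)$ with $2\theta_i+\beta_i>2$, and let $(\alpha_i,\beta_i,k_i)$ be as in (a) or (b). Then every continuous periodic viscosity solution of \eqref{eq} belongs to $C^{0,\min(\alpha_1,\alpha_2)}(\R^d)$.
\end{corollary}

\section{Examples and Discussion on Assumptions}\label{sec:disc}

Nothing in this section is used in the proof of Theorem~\ref{main}.

\subsection{The Model Equation}

Equation \eqref{toy} corresponds to $F_0=0$, $F_1=-\tr X$ and $F_2=-l$. Since $F_1$ does not involve $l$, we may take for $\cL_1$ a fractional Laplacian of order $3/2$. By Corollary~\ref{cor}, continuous periodic solutions are Lipschitz if $\beta>1$, belong to $C^{0,\alpha}$ for every $\alpha<1$ if $\beta=1$, and belong to $C^{0,\beta}$ if $\beta<1$.

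\subsection{Comparison with the Printed Hypotheses}

\begin{remark}[The condition $(M2)$]
In the printed form of $(M2)$ and $(J2)$, the aperture $\eta$ and the constant $C_\mu$ are only said to exist for each direction. The proofs in \cite{BCCI} let $\eta$ tend to $0$ with $|x-y|$ while keeping $C_\mu$ fixed, and Example 1 there checks the condition in this uniform form. That is the form we assume, as does \cite[(L4)]{CLLT}.
\end{remark}

\begin{remark}[The factor in $(H3)$]
Let $(H3)_\lambda$ be the condition with $(\eps/\lambda,I)$-admissible pairs. It is printed in \cite{BCCI} with $\lambda=1$ and applied there with $\lambda=2$. We have stated it with the standard value $\lambda=3$ of \cite{CIL}. We make no claim for $\lambda=1$, but Theorem~\ref{main} holds for every $\lambda>1$.

To see this, choose an integer $n\ge3$ with $n/(n-2)\le\lambda$. Then $|\xi+\zeta+\zeta'|^2\le\lambda|\xi|^2+n|\zeta|^2+n|\zeta'|^2$, so in Step 2 we may replace $3/\eps$ by $\lambda/\eps$ in $\hat Q$ and by $n/\eps$ in $P$. Put $W_0=X_2$ and
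\[
W_i[\xi]=\sup_\zeta\Big\{X_2[\zeta]-\frac{n\lambda}{i\eps}|\xi-\zeta|^2\Big\},\qquad i=1,\dots,n.
\]
Then $X_2\le W_i\le Y_2$, and each pair $(W_{i-1},W_i)$ is $(\eps/(n\lambda),I)$-admissible. Apply $(H3)_\lambda$, with $\eps/n$ in place of $\eps$, on each of the $n$ equal pieces of the segment $[\bar x_2,\bar y_2]$. Summing gives $E_2\le o(1)$, as in Step 3.
\end{remark}

The condition $2\theta+\beta>2$ is invoked in Step 5.1 of the proof in \cite{BCCI}, but does not appear in the statement. Without it the statement is false, even when equality holds. The construction uses a homogeneous function with indefinite Hessian, a device that goes back to Safonov \cite{S}; see also \cite{HNY}.

\begin{example}
Let $\beta\in(1,2)$ and $\alpha\in(0,1)$. We take $F_0=F_2=0$ and $d_1=4$, omit the variable $x_2$, and write $x=(x',x'')\in\R^2\times\R^2$. Let $\cL_1$ be the general nonlocal operator with $\mu=|z|^{-4-\beta}dz$. Let $u$ be periodic, smooth outside $\Z^4$, and equal on $B_{1/4}$ to
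\[
v(x)=(|x'|^2-|x''|^2)\,|x|^{\alpha-2}.
\]
For a unit vector $\xi=(\xi',0)$ with $\xi'\perp x'$,
\[
D^2v(x)[\xi]=2|x|^{\alpha-2}+(\alpha-2)(|x'|^2-|x''|^2)|x|^{\alpha-4}\ge\alpha|x|^{\alpha-2}.
\]
Exchanging $x'$ and $x''$ changes the sign of $v$. So the largest and smallest eigenvalues $\lambda_\pm$ satisfy $\pm\lambda_\pm(D^2v)\ge\alpha|x|^{\alpha-2}$.

Near the origin, $w=\cL_1u$ differs by a smooth function from $\cL_1v$, which is homogeneous of degree $\alpha-\beta$ and smooth away from $0$. Let $\chi$ be a smooth periodic cut-off, equal to $1$ near $\Z^4$ and supported in $\Z^4+B_{1/8}$. Define
\[
b_\pm=\frac{\chi\max(\mp w,0)}{|\lambda_\pm(D^2u)|}\ge0,\qquad F_1(x,X,l)=-l-b_+(x)\lambda_+(X)-b_-(x)\lambda_-(X).
\]
Near the origin $b_\pm=O(|x|^{2-\beta})$ and $Db_\pm=O(|x|^{1-\beta})$, so $b_\pm\in C^{0,2-\beta}$. For an admissible pair and some constant $H>0$ we thus have
\[
F_1(y,Y,l')-F_1(x,X,l)\le l-l'+H|x-y|^{2-\beta}/\eps.
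\]
After dividing the equation and $\mu$ by $H$, this is $(H1)$ with $\Lambda_1=1$, $\Lambda_2=0$, $k=0$ and $2\theta+\beta=2$.

Outside $\Z^4$, $u$ is a classical solution of $F_1=f$, where $f=(\chi-1)w$ is smooth and periodic. No test function touches $u$ at a point of $\Z^4$, because $v=|x|^\alpha$ on one plane and $v=-|x|^\alpha$ on another. Hence $u$ is a viscosity solution, and it is not Lipschitz continuous.
\end{example}

\section{Estimates for Integro-Differential Operators}\label{sec:est}

We keep the notation of Step 1. We use only \eqref{phi}, \eqref{kappa}, \eqref{max} and $0<t\le1$.

\begin{lemma}[Taylor bounds]
For $z\in\R^{d_1}$,
\begin{align}
R(z)&\le S(z):=\frac q{t^2}\min(|z|^2,2t|z|),\label{Rglob}\\
R(z)&\le\frac q{t^2}\Big(2|z^\perp|^2-\frac\kappa{18}(e\cdot z)^2\Big)\qquad\text{if }|z|\le t/2.\label{Rloc}
\end{align}
\end{lemma}

\begin{proof}
Put $s=e\cdot z$. By concavity, $R(z)\le\frac qt(|te+z|-t-s)$. The bracket is at most $2|z|$ and at most $|z|^2/(2t)$, which gives \eqref{Rglob}.

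Since $q(\cdot)$ increases and $\varphi'$ decreases, $q/2\le q(t/2)\le q$. As $\sigma\le1$, also $\kappa(t/2)\ge\kappa/2$. Hence $\varphi'\le2q/t$ and $\varphi''\le-\kappa q/(9t^2)$ on $[t/2,3t/2]$. If $|z|\le t/2$, then $|te+z|\le t+s+|z^\perp|^2/t$, and so
\[
\varphi(|te+z|)\le\varphi(t+s)+\frac{2q}{t^2}|z^\perp|^2\le\varphi(t)+\frac qt\,s-\frac{\kappa q}{18t^2}s^2+\frac{2q}{t^2}|z^\perp|^2.\qedhere
\]
\end{proof}

Taking $z'=z$, $z'=0$ and $z=0$ in \eqref{max}, we obtain
\begin{equation}\label{three}
g\le h\ \text{ on }\R^d,\qquad g(z)\le R(z)\ \text{ and }\ h(z)\ge-R(-z)\ \text{ on }\R^{d_1}.
\end{equation}
By \eqref{max} and \eqref{Rglob}, $g$ and $-h$ are bounded above by a multiple of $|z|^2$. The nonlocal terms are therefore well defined, with values in $[-\infty,\infty)$ at $\bar x$ and in $(-\infty,\infty]$ at $\bar y$.

\begin{prop}[Nonlocal estimates]\label{prop:nl}
We have
\begin{align*}
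\cL_0[\bar x,p,u]-\cL_0[\bar y,p,u]&\le0,\\
\cL_1^B[\bar x,p,u]-\cL_1^B[\bar y,p,u]&\le q\,t^{-\beta}(-c\kappa^m+Ct^\nu),\\
\cL_2[\bar x,p,u]-\cL_2[\bar y,p,u]&\le C'|a_2|^2/\eps,
\end{align*}
where $c,C>0$ depend only on the constants for $\cL_1$, and $C'$ only on those for $\cL_2$.
\end{prop}

\begin{proof}
The first inequality follows from $g\le h$. For the third, write $j=j(\bar x,z)$ and $j'=j(\bar y,z)$. By \eqref{max}, the difference of the integrands is
\[
g(j)-h(j')+1_{B^c}(z)\,p\cdot(j-j')\le\frac{|j-j'|^2}{2\eps}+1_{B^c}(z)\frac{|a_2||j-j'|}\eps.
\]
It remains to integrate, using $|j-j'|\le C_0\min(|z|,1)|a_2|$.

For the second inequality, take $\eta=\kappa/500$. If $|e\cdot z|\ge(1-\eta)|z|$, then $|z^\perp|^2\le2\eta|z|^2$, and therefore
\begin{equation}\label{cone}
6|z^\perp|^2-\frac\kappa{18}(e\cdot z)^2\le-\frac\kappa{40}|z|^2.
\end{equation}

\emph{General nonlocal operators.} Let $\cC=\cC_{\eta,t/2}(e)$. On $\R^{d_1}$, define $w=0$ in $\cC$ and $w=\max(g,-S)$ outside $\cC$. By \eqref{Rglob}--\eqref{cone},
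\[
g\le w-\frac{\kappa q}{40t^2}|z|^21_\cC,\qquad w\le h,\qquad|w|\le S.
\]
Consequently,
\[
\int_Bg\,d\mu_{\bar x}-\int_Bh\,d\mu_{\bar y}\le-\frac{\kappa q}{40t^2}\int_\cC|z|^2d\mu_{\bar x}+\int_BS\,d|\mu_{\bar x}-\mu_{\bar y}|.
\]
By $(M2)$, the first term on the right is at most $-c\kappa^mq\,t^{-\beta}$. By $(M3)$ with $\delta=t$, the second is at most $Cq\,t^{\gamma-\beta}(1+|\ln t|)\le Cq\,t^{\nu-\beta}$.

\emph{L\'evy--It\^o operators.} Write again $j=j(\bar x,z)$ and $j'=j(\bar y,z)$. Let $\cC$ be the set of $z$ such that $j\in\cC_{\eta,\delta}(e)$, with $\delta=c_0t/(2C_0)$. By $(J4)$, $\cC\subset B$ and $|j|,|j'|\le t/2$ on $\cC$. There, \eqref{Rloc}--\eqref{cone} and the bound $|j'^\perp|^2\le2|j^\perp|^2+2|j-j'|^2$ give
\[
g(j)-h(j')\le R(j)+R(-j')\le\frac q{t^2}\Big(4|j-j'|^2-\frac\kappa{40}|j|^2\Big).
\]
On $B\setminus\cC$ we have $g(j)-h(j')\le R(j-j')\le q\,t^{-2}|j-j'|^2$. Integrating and using $(J2)$ and $(J4)$, we obtain the bound $-c\kappa^mq\,t^{-\beta}+Cq\,t^{2\gamma-2}$. Finally $2\gamma-2\ge\nu-\beta$.
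\end{proof}

\section{Appendix}

We prove the form of the Jensen--Ishii lemma used in Step 2. It rests on the following consequence of the theorems of Jensen and Alexandrov \cite[Lemma A.4]{CIL}.

\smallskip
\emph{Let $w$ be semiconvex on $\R^N$, let $W\in\Sy^N$, and suppose that $w-\frac12W[\cdot]$ attains its maximum at $0$. Then there are points $\xi_n\to0$ at which $w$ has a second order Taylor expansion, such that $Dw(\xi_n)\to0$ and $D^2w(\xi_n)$ converges to a matrix $\le W$.}
\smallskip

We work under the assumptions of Theorem~\ref{main}. The tail of $\cL_1$ need not be continuous in $x$, so we replace it by its bound $T=2\tilde C_\mu\|u\|_\infty$. Set
\[
N_1^\pm(x,p)=\cL_1^B[x,p,u]\pm T,\qquad N_i^\pm(x,p)=\cL_i[x,p,u]\quad\text{for }i=0,2.
\]

\begin{lemma}\label{lem:JI}
Let $u$ be a continuous periodic solution of \eqref{eq}, let $\bar x,\bar y,p\in\R^d$, and define $g,h$ by \eqref{gh}. Let $r>0$ and $Q,\hat Q,P\in\Sy^d$, with $P>0$. Assume that
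\begin{gather*}
g(z)-h(z')\le\tfrac12Q[z-z']\quad\text{for }|z|,|z'|\le r,\\
Q[\xi+\zeta+\zeta']\le\hat Q[\xi]+P[\zeta]+P[\zeta']\quad\text{for all }\xi,\zeta,\zeta'.
\end{gather*}
Then there are $X,Y\in\Sy^d$ such that
\begin{equation}\label{mat}
-P[\xi]-P[\xi']\le X[\xi]-Y[\xi']\le\hat Q[\xi-\xi']\qquad\text{for all }\xi,\xi',
\end{equation}
and such that, for all real numbers $l_i\ge N_i^+(\bar x,p)$ and $l_i'\le N_i^-(\bar y,p)$,
\begin{equation}\label{visc}
\bF(\bar x,u(\bar x),p,X,l)\le f(\bar x),\qquad\bF(\bar y,u(\bar y),p,Y,l')\ge f(\bar y).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\hat g(\xi)=\max_{|z|\le r}\big\{g(z)-\tfrac12P[z-\xi]\big\},\qquad\hat h(\xi)=\min_{|z|\le r}\big\{h(z)+\tfrac12P[z-\xi]\big\}.
\]
The functions $\hat g+\frac12P[\cdot]$ and $-\hat h+\frac12P[\cdot]$ are convex. The hypotheses give $\hat g(\xi)-\hat h(\xi')\le\frac12\hat Q[\xi-\xi']$, with equality at the origin because $\hat g(0)\ge0\ge\hat h(0)$. Apply the quoted result to $\hat g(\xi)-\hat h(\xi')$. We obtain points $\xi_n,\xi_n'\to0$ at which the gradients of $\hat g$ and $\hat h$ tend to $0$, and their Hessians tend to matrices $X$ and $Y$ satisfying \eqref{mat}. We prove the first inequality in \eqref{visc}; the second is symmetric.

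Let $z_n$ be a maximizer in $\hat g(\xi_n)$. Then $D\hat g(\xi_n)=P(z_n-\xi_n)$, so $z_n\to0$. Put $x_n=\bar x+z_n$, $p_n=p+D\hat g(\xi_n)$ and $X_n=D^2\hat g(\xi_n)$. For large $n$ and $|z|\le r/2$, use $z_n+z$ as a competitor in $\hat g(\xi_n+z)$ and in $\hat g(\xi_n)$. This gives
\[
u(x_n+z)-u(x_n)-p_n\cdot z\le\min\big\{\tfrac12X_n[z]+o(|z|^2),\ \tfrac12P[z]\big\}.
\]
Since $u$ is bounded, two facts follow. First, $u$ is touched from above at $x_n$, globally, by a polynomial $\phi_n$ with gradient $p_n$ and Hessian $X_n+I/n$ (add a large multiple of $|z|^4$ to the quadratic). Second, the left-hand side is at most $\Gamma|z|^2$ for all $z$, with $\Gamma$ independent of $n$.

For $\delta\in(0,1)$, let $N_i^\delta$ be $N_i^+$ with the integrand on $B_\delta$ replaced by $\Gamma|j(x,z)|^2$. Write the subsolution inequality for $\phi_n$ with a radius $\delta'<\delta$, and let $\delta'\to0$. By ellipticity and the second fact,
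\[
\bF\big(x_n,u(x_n),p_n,X_n+I/n,N^\delta(x_n,p_n)\big)\le f(x_n).
\]
Each $N_i^\delta$ is continuous in $(x,p)$. For $\cL_0$ and for L\'evy--It\^o operators, this follows by dominated convergence from $(J1)$, $(J4)$ and, for the tail of $\cL_2$, $(J5)$. For a general operator $\cL_1$ it follows from $(M1)$ and $(M3)$, which make $|z|^21_B\,\mu_x$ bounded and continuous in total variation. Letting $n\to\infty$, we get
\[
\bF\big(\bar x,u(\bar x),p,X,N^\delta(\bar x,p)\big)\le f(\bar x).
\]
Finally, $N_i^\delta(\bar x,p)$ decreases to $N_i^+(\bar x,p)$ as $\delta\to0$. Ellipticity gives the claim when $l_i>N_i^+(\bar x,p)$ for all $i$, and the continuity of $\bF$ gives it in general.
\end{proof}

\end{document}
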